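\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sg}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\Na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ko}{\mathring{k}}

\begin{document}

\title[Mass and angular momentum without symmetry]{On a Quasilocal Mass--Angular Momentum Inequality without Symmetry}
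\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the angular momentum enclosed by a surface in terms of its size and a quasilocal mass, with no symmetry assumption. For maximal initial data with trivial second homology which satisfy the dominant energy condition, and whose boundary is untrapped and has positive Gauss curvature, we prove $|\cJ|\le\frac{\pi}{2}\rho\,\fm$. Here $\rho$ is the radius of the boundary about the axis and $\fm$ is a logarithmic version of the Brown--York mass. For boundaries of any genus we obtain a logarithmic bound on the whole momentum 1-form. The logarithm is sharp: the unit sphere has maximal mean convex fill-ins with arbitrarily large angular momentum. Thus the analogue for angular momentum of Gromov's total mean curvature conjecture fails, and it fails by exactly a logarithm. Finally, in all dimensions and without maximality, we show that a generic large momentum 1-form rules out spin fill-ins satisfying the dominant energy condition.
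\end{abstract}

\maketitle

\section{Introduction}

A body of mass $m$ which stays within distance $\rho$ of an axis should have angular momentum at most of order $\rho m$. This inequality is also predicted by the Bekenstein entropy bounds (see Dain \cite{D2}), and it is related to Dain's conjecture \cite{D1} that angular momentum is at most of the order of the square of the size. In general relativity, inequalities of this kind have been obtained by Dain \cite{D1}, Reiris \cite{Re}, Khuri \cite{Kh}, Anglada, Gabach-Clement and Ortiz \cite{AGO}, Jaracz and Khuri \cite{JK}, and Alaee, Khuri and Yau \cite{AKY1}. These results on angular momentum all assume axial symmetry, which provides a conservation law. Without symmetry, Huang, Schoen and Wang \cite{HSW} showed that the mass alone gives no bound. In this paper we prove an inequality between mass, size and angular momentum which needs no symmetry.

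Let $(\Om^3,g,k)$ be a compact initial data set with boundary $\Sg$ and outward unit normal $\nu$. Its spacetime Bartnik data are the induced metric $\gamma$, the mean curvature $H$, and
$$P=\tr_\Sg k,\qquad \beta=k(\nu,\cdot)|_{T\Sg}.$$
The boundary is untrapped if $H>|P|$. If $\gamma$ has positive Gauss curvature, then $\Sg$ embeds isometrically into $\R^3$ as a convex surface (\cite{N}, \cite{Po}), with mean curvature $H_0$. Given a line $\ell\subset\R^3$, let $\xi$ be the rotation field about $\ell$ and let $\xi^T$ be its part tangent to $\Sg$. The quasilocal angular momentum about $\ell$ (cf. \cite{BY}, \cite{CWY}) and the radius about $\ell$ are
$$\cJ=\frac1{8\pi}\int_\Sg\beta(\xi^T),\qquad \rho=\max_\Sg\operatorname{dist}(\cdot,\ell).$$
For axially symmetric data and the axis of symmetry, $\cJ$ is the Komar angular momentum. We measure the mass by
\begin{equation}\label{mass}
\fm=\frac1{8\pi}\int_\Sg H_0\log\frac{H_0}{H-|P|}.
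\end{equation}
When $P=0$, this agrees with the Brown--York mass $\frac1{8\pi}\int_\Sg(H_0-H)$ to first order in $H_0-H$.

\begin{thm}\label{main}
Let $(\Om^3,g,k)$ be a compact maximal initial data set satisfying the dominant energy condition, with $H_2(\Om,\Z)=0$. Suppose that $\Sg=\p\Om$ is connected, untrapped and has positive Gauss curvature. Then for every axis,
\begin{equation}\label{mainineq}
|\cJ|\le\frac{\pi}{2}\,\rho\,\fm .
\end{equation}
Moreover, $\fm=0$ if and only if $(\Om,g)$ is a convex domain in $\R^3$ and $k=0$. Maximality and the dominant energy condition can be replaced by the single weaker condition $\mu-|J|\ge\frac13(\tr_gk)^2$.
\end{thm}

No assumption is made on the presence or absence of horizons in $\Om$. For round spheres, \eqref{mainineq} becomes an inequality between area and angular momentum.

\begin{cor}\label{round}
In Theorem \ref{main}, suppose that $\Sg$ is a round sphere of radius $r$ and that $H-|P|\ge 2\lambda/r$ for a constant $\lambda>0$. Then for every axis through the centre,
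$$|\cJ|\le\frac{|\Sg|}{8}\log\frac1\lambda .$$
\end{cor}

These inequalities belong to the fill-in problem, which asks which Bartnik data bound an initial data set satisfying the dominant energy condition (DEC). Gromov \cite{G} conjectured that a lower bound on scalar curvature bounds $\int_\Sg H$ from above in terms of $\gamma$. Following the work of Shi and Tam \cite{ST} and of Shi, Wang and Wei \cite{SWW}, this was proved for spin fill-ins with a lower bound on $H$ by B\"ar \cite{B1} and by Frenck, Hanke and Hirsch \cite{FHH}. The lower bound on $H$ cannot be dropped (\cite{B3}, \cite{Wa}). In the spacetime case, Tsang \cite{Ts} used the positive mass theorem with corners to exclude DEC fill-ins when $H-\sqrt{P^2+|\beta|^2}$ is large. Raulot \cite{Ra2} and Chow \cite{Ch} obtained bounds for $\sqrt{H^2-P^2}$. In these results it is a large mean curvature which obstructs fill-ins. The energies of Wang and Yau \cite{WY} and of Alaee, Khuri and Yau \cite{AKY2} involve $\beta$, but only through its divergence, so they do not detect rotation. Our next theorem bounds all of $\beta$, for boundaries of any genus.

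\begin{thm}\label{weak}
Let $(\Sg^2,\gamma)$ be a closed connected surface. There is $C=C(\Sg,\gamma)$ with the following property. Let $(\Om,g,k)$ be a DEC fill-in with boundary metric $\gamma$, with $H_2(\Om,\Z)=0$, $H>0$ and $H\ge|P|$. Then for every smooth vector field $Y$ on $\Sg$,
$$\left|\int_\Sg\beta(Y)\right|\le C\|Y\|_{C^2}\left(1+\int_\Sg\log^+\frac1H+\frac{1}{\min H}\int_\Om(\tr_gk)^4\right).$$
\end{thm}

For maximal fill-ins, this is the analogue of Gromov's conjecture for momentum, except for the logarithmic term. That term is necessary.

\begin{thm}\label{sharp}
For $0<\eps\le1$ there are smooth maximal initial data on the closed $3$-ball with $\mu>|J|$, whose boundary is the unit round sphere, such that $P=0$, $\eps/25\le H\le\sqrt\eps$, and
$$\cJ=\frac1{400}\log\frac1\eps+O(1)$$
about an axis through the centre.
\end{thm}

In these examples the Brown--York and Liu--Yau masses are less than $1$, so neither can replace $\fm$ in \eqref{mainineq}, whatever the constant. They also show that the area of an untrapped sphere does not bound its angular momentum. More precisely, let $\cJ(h)$ be the supremum of $|\cJ|$, about axes through the centre, over the fill-ins of the unit sphere as in Theorem \ref{main} with $H-|P|\ge h$. Then for $0<h\le1/25$,
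$$\frac1{400}\log\frac1h-C\le\cJ(h)\le\frac\pi2\log\frac2h .$$

For most 1-forms, a different argument excludes fill-ins with no condition on $\tr_gk$ or on homology.

\begin{defn}
A 1-form $\beta_0$ on $(\Sg,\gamma)$ is laminar if, at each point where $\beta_0\neq0$, we have $(\Na_X\beta_0)(X)=0$ for all $X$ which are parallel or orthogonal to $\beta_0$.
\end{defn}

On a surface, this says that $\beta_0$ is divergence free and has constant length along each of its flow lines. The non-laminar forms are open and dense in the $C^1$ topology.

\begin{thm}\label{spin}
Let $n\ge3$, let $(\Sg^{n-1},\gamma)$ be closed, and let $\beta_0$ be a smooth 1-form which is not laminar. For every $N>0$ there is $\Lambda_0=\Lambda_0(\gamma,\beta_0,N)$ such that if
$$\Lambda\ge\Lambda_0\qquad\text{and}\qquad H-|P|\ge\Lambda^{-N},$$
then $(\Sg,\gamma,H,P,\Lambda\beta_0)$ has no spin DEC fill-in.
\end{thm}

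\begin{cor}\label{nofill}
Let $\Sg^2$ be closed and connected. Fix $\gamma$, functions $H>|P|$ and a 1-form $\beta_0\not\equiv0$. For all large $\Lambda$, the data $(\Sg,\gamma,H,P,\Lambda\beta_0)$ have no maximal DEC fill-in with $H_2(\Om,\Z)=0$. If $\beta_0$ is not laminar, they have no DEC fill-in at all.
\end{cor}

\begin{rem}
We do not know the optimal constant in \eqref{mainineq}, nor whether the term involving $\tr_gk$ in Theorem \ref{weak} can be removed. In particular, rigid rotations are laminar, and for them we do not exclude fill-ins on which $\tr_gk$ is large.
\end{rem}

\begin{rem}
All manifolds are smooth and orientable, and fill-ins are compact and connected.
\end{rem}

The proofs of Theorems \ref{main} and \ref{weak} use the level set method of Stern \cite{St} and of Bray, Kazaras, Khuri and Stern \cite{BKKS}, with boundary terms as in \cite{HMT}, \cite{Ts} and \cite{AKY2}. The new step is to test the momentum constraint with $u_1\Na u_2-u_2\Na u_1$, where $u_1,u_2$ are harmonic. This field takes the place of the Killing field. Its tangential boundary values can be prescribed, and its failure to be Killing is controlled by the Hessian term in Stern's formula. Theorem \ref{spin} combines Witten's argument \cite{W}, applied on $\Om\times S^1$, with H\"ormander's quasimodes for operators which are not self-adjoint.

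The paper is organised as follows. Section \ref{prelim} fixes notation, and Section \ref{formulae} contains the two integral formulae. Theorems \ref{main} and \ref{weak} are proved in Sections \ref{pfmain} and \ref{pfweak}. The examples are constructed in Section \ref{example}. Theorem \ref{spin} and Corollary \ref{nofill} are proved in Section \ref{fillin}.

\section{Preliminaries}\label{prelim}

For an initial data set $(\Om^n,g,k)$ with scalar curvature $R$, write $K=\tr_gk$ and $\pi=k-Kg$. The energy and momentum densities are
$$\mu=\tfrac12(R+K^2-|k|^2),\qquad J=\dv\pi .$$
The DEC is the inequality $\mu\ge|J|$, and the data are maximal if $K=0$. If $n=3$ and $\ko$ is the trace free part of $k$, then
\begin{equation}\label{ham}
\tfrac12R=\mu+\tfrac12|\ko|^2-\tfrac13K^2 .
\end{equation}

On $\Sg=\p\Om$ we set $A(X,Y)=\la\Na_X\nu,Y\ra$ and $H=\tr A$, so that Euclidean balls have $H>0$. For $X$ tangent to $\Sg$,
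\begin{equation}\label{pinu}
\pi(\nu,X)=\beta(X),\qquad\pi(\nu,\nu)=-P .
\end{equation}
A fill-in of $(\Sg,\gamma,H,P,\beta)$ is a compact initial data set whose boundary has these data. The gradient and Laplacian of $\gamma$ are denoted by $\Na^\Sg$ and $\Delta_\Sg$.

\section{Boundary formulae}\label{formulae}

In this section $n=3$, $\Sg$ is connected and $H_2(\Om,\Z)=0$. For $z\in C^\infty(\Sg)$, let $u\in C^\infty(\Om)$ be its harmonic extension. Define
$$\fe(u)=\frac12\left(\frac{|\Na^2u|^2}{|\Na u|}+R|\Na u|\right),\qquad q(u)=\la\ko,\Na^2u\ra+J(\Na u),$$
with $\fe(u)=0$ where $\Na u=0$. Note that $q$ is linear in $u$.

The first lemma is a form of a known inequality (cf. \cite{HMT}, \cite{Ts}, \cite{AKY2}). We include the proof.

\begin{lma}\label{level}
Let $z$ be a Morse function, and let $n(t)$ be the number of components of $\{z=t\}$. Away from the critical points of $z$, define $f$ by $\p_\nu u=|\Na^\Sg z|\sinh f$. Then
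\begin{equation}\label{levelineq}
\int_\Om\fe(u)+\int_\Sg\big(H|\Na u|+f\Delta_\Sg z\big)\le2\pi\int_\R n(t)\,dt .
\end{equation}
Equality holds for a linear function on a strictly convex domain in $\R^3$.
\end{lma}

\begin{proof}
Write $a=|\Na u|$, and on $\Sg$ write $s=|\Na^\Sg z|$ and $p=\p_\nu u$. Let $S_t=\{u=t\}$, and let $\kappa$ be the geodesic curvature of $\p S_t$ in $S_t$.

We first compute the boundary term. Where $s\ne0$, let $e=\Na^\Sg z/s$ and let $T$ be a unit tangent to the level curve of $z$. Since $\Delta u=0$,
$$\Na^2u(\nu,\nu)=-\Delta_\Sg z-Hp,\qquad\Na^2u(e,\nu)=e(p)-sA(e,e).$$
The outward conormal of $S_t$ is $(s\nu-pe)/a$. Hence
\begin{align*}
a\,\p_\nu a&=-p\Delta_\Sg z-Hp^2+s\,e(p)-s^2A(e,e),\\
a\,\kappa s&=s^2A(T,T)-p\big(\Delta_\Sg z-e(s)\big).
\end{align*}
Subtracting, and using $a^2=s^2+p^2$ and $s\,e(f)=(s\,e(p)-p\,e(s))/a$, we obtain
$$\p_\nu a-\kappa s=-Ha+\la\Na^\Sg z,\Na^\Sg f\ra .$$
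Each of these four terms is bounded. At distance $r$ from a critical point of $z$ we have $s|f|=O(r|\log r|)$. So we may integrate by parts, and
\begin{equation}\label{bdry}
\int_\Sg(\p_\nu a-\kappa s)=-\int_\Sg(Ha+f\Delta_\Sg z).
\end{equation}

Next, let $a_\delta=\sqrt{a^2+\delta}$. Bochner's formula and Kato's inequality give $\Delta a_\delta\ge-Ca$, with $C$ independent of $\delta$. Along regular level sets, Stern's identity \cite{St} reads
$$\Delta a=\fe(u)-\tfrac12R_{S_t}a .$$
Let $B\subset\R$ be a compact set of values which are regular for both $u$ and $z$. Integrate $\Delta a_\delta$ over $\Om$ and let $\delta\to0$. The functions $\p_\nu a_\delta$ are uniformly bounded, and they converge to $\p_\nu a$ wherever $s\neq0$. The coarea formula and the Gauss--Bonnet theorem therefore give
$$\int_{u^{-1}(B)}\fe(u)\le\int_\Sg\p_\nu a-\int_{z^{-1}(B)}\kappa s+2\pi\int_B\chi(S_t)\,dt+C\int_{\Om\setminus u^{-1}(B)}a .$$

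For $t\in B$, the surface $S_t$ has no closed component. Indeed, such a component would separate $\Om$, because $H_2(\Om,\Z)=0$. By the maximum principle, $u$ would be constant on the side not containing $\Sg$, which contradicts the regularity of $t$. Hence $\chi(S_t)\le n(t)$.

Now let $B$ exhaust the regular values. By Sard's theorem and the coarea formula, the last integral tends to zero. Together with \eqref{bdry}, this proves \eqref{levelineq}. For a linear function on a convex domain, $a$ is constant and each $S_t$ is a flat disc, so \eqref{bdry} is the asserted equality.
\end{proof}

The second lemma relates $\fe$ to the momentum constraint.

\begin{lma}\label{mom}
Let $u,u_1,u_2$ be the harmonic extensions of $z,z_1,z_2$. Then almost everywhere,
\begin{equation}\label{qbound}
|q(u)|\le\fe(u)+\left(\tfrac13K^2-\mu+|J|\right)|\Na u| .
\end{equation}
Moreover,
\begin{equation}\label{trans}
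\int_\Sg\beta(\Na^\Sg z)=\int_\Om q(u)+\int_\Sg P\,\p_\nu u ,
\end{equation}
and
\begin{equation}\label{rot}
\int_\Sg\beta\big(z_1\Na^\Sg z_2-z_2\Na^\Sg z_1\big)=\int_\Om\big(u_1q(u_2)-u_2q(u_1)\big)+\int_\Sg P\big(z_1\p_\nu u_2-z_2\p_\nu u_1\big).
\end{equation}
\end{lma}

\begin{proof}
The Hessian of $u$ vanishes almost everywhere on $\{\Na u=0\}$. Elsewhere,
$$|q(u)|\le\frac{|\Na^2u|^2}{2|\Na u|}+\left(\tfrac12|\ko|^2+|J|\right)|\Na u| ,$$
and \eqref{qbound} follows from \eqref{ham}. Since $\Na^2u$ is trace free, $\dv\big(\pi(\Na u,\cdot)\big)=q(u)$. For $Z=u_1\Na u_2-u_2\Na u_1$, the two terms $\pi(\Na u_1,\Na u_2)$ cancel, so
$$\dv\big(\pi(Z,\cdot)\big)=u_1q(u_2)-u_2q(u_1).$$
The divergence theorem and \eqref{pinu} give \eqref{trans} and \eqref{rot}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pfmain}

Assume $\mu-|J|\ge\frac13K^2$, and identify $\Sg$ with its image in $\R^3$. Let $\nu_0$ be the Euclidean outward normal, and write $h=H-|P|$.

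\begin{prop}\label{energy}
Let $z$ be the restriction to $\Sg$ of an affine function on $\R^3$ with unit gradient $\mathbf a$, and let $u$ be its harmonic extension to $(\Om,g)$. Then
$$\int_\Om|q(u)|+\int_\Sg|P||\p_\nu u|\le8\pi\fm .$$
\end{prop}

\begin{proof}
The function $z$ is Morse, and its nonempty regular level sets are connected. Away from its two critical points, define $f_0$ by $\la\mathbf a,\nu_0\ra=\tanh f_0$. Then
$$|\Na^\Sg z|=\frac1{\cosh f_0},\qquad\Delta_\Sg z=-H_0\tanh f_0,\qquad|\Na u|=\frac{\cosh f}{\cosh f_0}\quad\text{on }\Sg .$$
The equality case of Lemma \ref{level}, applied to the convex body bounded by $\Sg$, gives
$$2\pi\osc z=\int_\Sg(H_0+f_0\Delta_\Sg z).$$
Put $y=(f-f_0)\tanh f_0$. By \eqref{qbound}, and Lemma \ref{level} applied to $\Om$,
$$\int_\Om|q(u)|+\int_\Sg|P||\Na u|\le2\pi\osc z-\int_\Sg\big(h|\Na u|+f\Delta_\Sg z\big)=\int_\Sg\big(H_0+H_0y-h|\Na u|\big).$$
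Since $\log\cosh$ is convex, $|\Na u|\ge e^y$ on $\Sg$. Also,
$$he^y=H_0\,e^{y-\log(H_0/h)}\ge H_0\left(1+y-\log\frac{H_0}{h}\right).$$
So the last integrand is at most $H_0\log(H_0/h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose Euclidean coordinates in which $\ell$ is the $x_3$-axis. Let $z_i=x_i|_\Sg$, with harmonic extensions $u_i$, for $i=1,2$. Then $\xi^T=z_1\Na^\Sg z_2-z_2\Na^\Sg z_1$. The function $u_1^2+u_2^2$ is subharmonic, so it is at most $\rho^2$ on $\Om$. By \eqref{rot},
$$8\pi|\cJ|\le\rho\int_\Om\sqrt{q(u_1)^2+q(u_2)^2}+\rho\int_\Sg|P|\sqrt{(\p_\nu u_1)^2+(\p_\nu u_2)^2}.$$
For real numbers $b_1,b_2$,
$$\sqrt{b_1^2+b_2^2}=\frac14\int_0^{2\pi}|b_1\cos\theta+b_2\sin\theta|\,d\theta .$$
Let $u^\theta=u_1\cos\theta+u_2\sin\theta$. By the linearity of $q$ and Proposition \ref{energy},
$$8\pi|\cJ|\le\frac\rho4\int_0^{2\pi}\left(\int_\Om|q(u^\theta)|+\int_\Sg|P||\p_\nu u^\theta|\right)d\theta\le\frac\pi2\,\rho\cdot8\pi\fm .$$
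This is \eqref{mainineq}.

For the last assertion on $\fm$, note that \eqref{ham} gives $R\ge|\ko|^2+2|J|\ge0$. By Shi and Tam \cite{ST}, if $R\ge0$, $H>0$ and $\Sg$ has positive Gauss curvature, then $\int_\Sg(H_0-H)\ge0$, with equality only for a domain in $\R^3$. Now
$$H_0\log(H_0/h)\ge H_0-h=H_0-H+|P| .$$
So $\fm=0$ implies that $\Om$ is a Euclidean domain and $P=0$. Then $R=0$, so $\ko=0$ and $J=0$. Since $J=-\frac23dK$ and $P=\frac23K$, we get $k=0$. The converse is clear.
\end{proof}

Corollary \ref{round} follows, since there $\rho=r$ and $\fm\le r\log(1/\lambda)$.

\section{Proof of Theorem \ref{weak}}\label{pfweak}

In this section $C$ depends only on $(\Sg,\gamma)$. Write
$$\mathcal L=1+\int_\Sg\log^+\frac1H+\frac1{\min H}\int_\Om K^4 ,\qqu 
\mathcal N(z)=\int_\Om|q(u)|+\int_\Sg|P||\p_\nu u| ,$$
where $u$ is the harmonic extension of $z$. Note that $\mathcal N$ is a seminorm on $C^\infty(\Sg)$.

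\begin{lma}\label{semi}
For all $z\in C^\infty(\Sg)$, we have $\mathcal N(z)\le C\mathcal L\|z\|_{C^2}$.
\end{lma}

\begin{proof}
Fix a Morse function $w$ on $\Sg$. There is $\delta>0$ such that every $z$ with $\|z-w\|_{C^2}\le\delta$ is Morse, has as many critical points as $w$, and satisfies $|\Na^\Sg z|\ge C^{-1}\operatorname{dist}(\cdot,\operatorname{Crit}z)$. For such $z$,
$$\int_\R n(t)\,dt\le C,\qquad\int_\Sg\log^+\frac1{|\Na^\Sg z|}\le C ,$$
since $n(t)$ is at most the number of critical points. As $\mathcal N$ is a seminorm, it suffices to prove $\mathcal N(z)\le C\mathcal L$ for these $z$.

Write $a=|\Na u|$, $s=|\Na^\Sg z|$ and $d=|\Delta_\Sg z|\le C$. We have $|f|\le\log(2a/s)$. Hence, where $d\ne0$,
$$|f\Delta_\Sg z|\le d\log\frac{Ha}{2d}+d\log\frac{4d}{Hs}\le\frac12Ha+C\left(1+\log^+\frac1H+\log^+\frac1s\right).$$
Lemma \ref{level}, \eqref{qbound} and the DEC now give
$$\int_\Om|q(u)|+\frac12\int_\Sg Ha\le C\left(1+\int_\Sg\log^+\frac1H\right)+\frac13\int_\Om K^2a .$$
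Since $u$ is harmonic,
$$\int_\Om a^2=\int_\Sg z\,\p_\nu u\le\frac C{\min H}\int_\Sg Ha .$$
By the Cauchy--Schwarz and Young inequalities,
$$\frac13\int_\Om K^2a\le\frac14\int_\Sg Ha+\frac C{\min H}\int_\Om K^4 .$$
Thus $\int_\Om|q(u)|+\frac14\int_\Sg Ha\le C\mathcal L$. Finally, $|P||\p_\nu u|\le Ha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
Fix finitely many smooth functions $w_i$ whose gradients span each tangent plane of $\Sg$. Then $Y=\sum_iz_i\Na^\Sg w_i$ with $\|z_i\|_{C^2}\le C\|Y\|_{C^2}$, and
$$2z_i\Na^\Sg w_i=\Na^\Sg(z_iw_i)+\big(z_i\Na^\Sg w_i-w_i\Na^\Sg z_i\big).$$
By \eqref{trans}, \eqref{rot} and the maximum principle,
$$2\left|\int_\Sg\beta(z_i\Na^\Sg w_i)\right|\le\mathcal N(z_iw_i)+\|z_i\|_\infty\,\mathcal N(w_i)+\|w_i\|_\infty\,\mathcal N(z_i).$$
Lemma \ref{semi} completes the proof.
\end{proof}

\begin{rem}
Let $\Sg$ be an untrapped surface in a spacetime. Changing the spacelike hypersurface through $\Sg$ changes $\beta$ by an exact form and preserves $H^2-P^2$. So for divergence free $Y$, the integral $\int_\Sg\beta(Y)$ is an invariant of the surface. Since $H\ge\sqrt{H^2-P^2}$, Theorem \ref{weak} gives an invariant obstruction to $\Sg$ bounding any smooth maximal hypersurface with $H_2=0$ in a spacetime satisfying the DEC.
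\end{rem}

\section{Sharpness of the logarithm}\label{example}

We prove Theorem \ref{sharp}. The idea is to flatten a hemisphere of $S^3$ onto a two-dimensional hemisphere. This creates scalar curvature of order $\operatorname{dist}^{-2}$ near the equator of the boundary, which leaves room for a 1-form $\beta$ of size $\operatorname{dist}^{-1}$.

\subsection{The metric}
On the unit sphere $S^3\subset\R^4$, use the coordinates
$$X_1+iX_2=\cos r\,e^{i\phi},\qquad X_3+iX_4=\sin r\,e^{i\psi},\qquad0\le r\le\pi/2 .$$
Let $\Om=\{X_4\ge0\}=\{0\le\psi\le\pi\}$. Put
$$x=\sin r,\qquad D=\eps^2+x^2,\qquad v=\frac{x^2}D,\qquad F=x\left(1+\frac{x^2}{\eps^2}\right)^{-1/4},$$
and
$$g=dr^2+\cos^2r\,d\phi^2+F^2d\psi^2 .$$
Since $F/x$ is a smooth positive function of $x^2$ which equals $1$ at $x=0$, the metric is smooth on $S^3$. The boundary $\Sg=\{X_4=0\}$ is the unit round sphere. It is totally geodesic, being the fixed set of a reflection. With primes denoting derivatives in $x$,
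$$\frac{xF'}F=1-\frac v2,\qquad\frac{F''}F=-\frac{6-5v}{4D}.$$
Therefore
\begin{equation}\label{scal}
R=2+\frac{4xF'}F-2(1-x^2)\frac{F''}F\ge4+\frac{1-x^2}{2D}\ge\frac72+\frac1{2D}.
\end{equation}

\subsection{The second fundamental form}
Let $c=1/100$, and define
$$b=c\,(1-x^2)\,x^2D^{-3/2}\cos\phi,\qquad k=bF\,(dr\otimes d\psi+d\psi\otimes dr).$$
Then $k$ is trace free. It is smooth, because
$$bF\,dr\otimes d\psi=cX_1D^{-3/2}\,\frac Fx\,(x\,dx)\otimes(x^2d\psi),$$
where $x\,dx=X_3dX_3+X_4dX_4$ and $x^2d\psi=X_3dX_4-X_4dX_3$. Its divergence is
$$J=\left(\p_rb+\Big(\frac{2\,\p_rF}F-\tan r\Big)b\right)F\,d\psi .$$
We have
$$|\p_rb|\le c\left(2+\frac5D\right),\qquad\left|\frac{2\,\p_rF}F\,b\right|\le\frac{2|b|}x\le\frac{2c}D,\qquad|b|\tan r\le c .$$
Since $D\le2$, it follows that
\begin{equation}\label{kest}
|k|^2=2b^2\le\frac{2c^2}D,\qquad|J|\le\frac{13c}D .
\end{equation}

The outward normal is $-F^{-1}\p_\psi$ on $\{\psi=0\}$ and $F^{-1}\p_\psi$ on $\{\psi=\pi\}$. Hence $P=0$, and on all of $\Sg$,
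$$\beta=-cX_1X_3^2\,(\eps^2+X_3^2)^{-3/2}\,dX_3 .$$
For the rotation field $\xi=X_3\p_1-X_1\p_3$, we obtain
\begin{equation}\label{Jex}
\cJ=\frac c8\int_{-1}^1\frac{(1-t^2)\,t^2}{(\eps^2+t^2)^{3/2}}\,dt=\frac1{400}\log\frac1\eps+O(1).
\end{equation}

\subsection{Making the boundary untrapped}
Let $\varphi=1-\frac\eps{100}X_4$, and set $\tilde g=\varphi^4g$ and $\tilde k=\varphi^{-2}k$. These data are maximal. Since $\varphi=1$ on $\Sg$, the quantities $\gamma$, $P$ and $\beta$ are unchanged, so \eqref{Jex} still holds. The new mean curvature is
$$\tilde H=4\,\p_\nu\varphi=\frac\eps{25}\left(1+\frac{x^2}{\eps^2}\right)^{1/4}\in\left[\frac\eps{25},\sqrt\eps\right].$$
It remains to check the DEC. We compute
$$\Delta X_4=\left(-2x+\frac{(1-x^2)(1-v/2)-\sqrt{1+x^2/\eps^2}}x\right)\sin\psi .$$
Hence $|\Delta X_4|\le3+\frac x{2D}+\frac1\eps\le\frac5\eps$. As $0.99\le\varphi\le1$, we get $8|\Delta\varphi|/\varphi\le\frac12$ and $\varphi^{-8}\le1.1$. By the conformal transformation laws, \eqref{scal} and \eqref{kest},
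\begin{align*}
2\varphi^4\big(\tilde\mu-|\tilde J|_{\tilde g}\big)&=R-\frac{8\Delta\varphi}\varphi-\varphi^{-8}|k|^2-2\varphi^{-4}|J|\\
&\ge3+\frac1D\left(\frac12-1.1\,(2c^2+26c)\right)>0 .
\end{align*}
This proves Theorem \ref{sharp}. \qed

\section{Non-existence of DEC fill-ins}\label{fillin}

\subsection{A lower bound for a boundary operator}
Let $(\Om,g,k)$ be a compact spin initial data set of any dimension, with spinor bundle $S$. On $\mathbb S=S\oplus S$, let $c(X)$ be Clifford multiplication by $X$ on the first summand and by $-X$ on the second. Let $\sigma$ exchange the two summands. The Sen connection and the Dirac--Witten operator are
$$\widehat\Na_X=\Na_X+\tfrac12c(kX)\sigma,\qquad\widehat D=\sum_ic(e_i)\widehat\Na_{e_i}=D-\tfrac12K\sigma .$$
Along $\Sg$, put $c_\Sg(X)=c(\nu)c(X)$ and $\chi=c(\nu)\sigma$. Let $D_\Sg=\sum_ac_\Sg(e_a)\Na^\Sg_{e_a}$ be the intrinsic Dirac operator, and define
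$$L_\pm=D_\Sg\pm\tfrac12c_\Sg(\beta).$$
Then $L_+^*=L_-$. The map $\chi$ is a self-adjoint involution, and both $\chi$ and $c(\nu)$ anticommute with $L_\pm$ and with each other.

The next estimate uses the standard chirality boundary condition. For closely related inequalities, see \cite{RT}, \cite{HM} and \cite{Ra1}.

\begin{prop}\label{lower}
Suppose that the DEC holds and that $H-|P|\ge h$ for a constant $h>0$. Then for both signs and all smooth sections $\phi$ of $\mathbb S|_\Sg$,
$$\|L_\pm\phi\|_{L^2}\ge\frac h2\|\phi\|_{L^2}.$$
\end{prop}

\begin{proof}
Witten's identity (\cite{W}, \cite{PT}) states that
$$\int_\Om\Big(|\widehat\Na\Psi|^2-|\widehat D\Psi|^2+\tfrac12\la\Psi,(\mu+c(J)\sigma)\Psi\ra\Big)=\int_\Sg\Big\la\Psi,\big(D_\Sg-\tfrac12H+\tfrac12c(\pi(\nu,\cdot))\sigma\big)\Psi\Big\ra .$$
By \eqref{pinu}, $c(\pi(\nu,\cdot))\sigma=c_\Sg(\beta)\chi-P\chi$. Split $\Psi|_\Sg=\Psi_++\Psi_-$ into the eigenspaces of $\chi$. If $\widehat D\Psi=0$, the DEC gives
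\begin{equation}\label{witten}
\int_\Om|\widehat\Na\Psi|^2+\frac h2\int_\Sg\big(|\Psi_+|^2+|\Psi_-|^2\big)\le2\operatorname{Re}\int_\Sg\la L_+\Psi_+,\Psi_-\ra .
\end{equation}

The boundary condition $\Psi_+=0$ is elliptic and self-adjoint for $\widehat D$ (see \cite{BB}). By \eqref{witten}, an element of the kernel is $\widehat\Na$-parallel and vanishes on $\Sg$, so it is zero. Hence, for each smooth $\phi$ with $\chi\phi=\phi$, there is a smooth solution of $\widehat D\Psi=0$ with $\Psi_+=\phi$. For this solution, \eqref{witten} gives
$$\frac h2\|\phi\|^2\le2\|L_+\phi\|\|\Psi_-\|-\frac h2\|\Psi_-\|^2\le\frac2h\|L_+\phi\|^2 .$$
Multiplying by $c(\nu)$ gives the same estimate when $\chi\phi=-\phi$. Since $L_+$ exchanges the two orthogonal eigenbundles, the estimate holds for all $\phi$. For $L_-$, write the right side of \eqref{witten} as $2\operatorname{Re}\int_\Sg\la\Psi_+,L_-\Psi_-\ra$ and prescribe $\Psi_-$ instead.
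\end{proof}

\subsection{Quasimodes}
We use the following result of H\"ormander (\cite{Ho}, Chapter VI; see also \cite{DSZ}). Let $p(x,\zeta)$ be smooth, complex valued and polynomial in $\zeta$. Suppose that
\begin{equation}\label{bracket}
p(x_0,\zeta_0)=0,\qquad\{\operatorname{Re}p,\operatorname{Im}p\}(x_0,\zeta_0)<0 ,
\end{equation}
where $\zeta_0\ne0$ is real and $\{p_1,p_2\}=\p_\zeta p_1\cdot\p_xp_2-\p_xp_1\cdot\p_\zeta p_2$. Then there is a smooth complex function $\Phi$ near $x_0$ such that $\Phi(x_0)=0$, $d\Phi(x_0)=\zeta_0$, $\operatorname{Im}\Phi\ge c|x-x_0|^2$ for some $c>0$, and $p(x,d\Phi)$ vanishes to infinite order at $x_0$.

\begin{proof}[Proof of Theorem \ref{spin}]
Suppose that $(\Om,g,k)$ is a spin DEC fill-in, and let $h=\min(H-|P|)>0$. The product $(\Om\times S^1,g+dt^2,k)$ is spin and has the same $\mu$, $J$, $H$, $P$ and $\beta$. We apply Proposition \ref{lower} to this product. The extra direction is what detects the divergence free part of $\beta_0$ when $n=3$.

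Let $\hbar=2/\Lambda$ and $Q_\pm=\hbar^2L_\pm^2$, acting on $\Sg\times S^1$. Applying Proposition \ref{lower} twice gives
\begin{equation}\label{Qlow}
\|Q_\pm\phi\|\ge\tfrac14\hbar^2h^2\|\phi\| .
\end{equation}
On the other hand,
$$Q_\pm=\hbar^2\Na^*\Na\mp2\hbar\Na_{\beta_0}-|\beta_0|^2\pm\hbar E_1+\hbar^2E_2,$$
where $E_1,E_2$ are endomorphisms determined by $\gamma$ and $\beta_0$. The semiclassical principal symbol is the scalar
$$p_\pm(x,\zeta)=|\zeta|^2-|\beta_0|^2\mp2i\la\beta_0,\zeta\ra .$$
It vanishes exactly when $\zeta\perp\beta_0$ and $|\zeta|=|\beta_0|$. Computing in normal coordinates,
\begin{equation}\label{pb}
\{\operatorname{Re}p_\pm,\operatorname{Im}p_\pm\}=\mp4\Big((\Na_\zeta\beta_0)(\zeta)+(\Na_{\beta_0}\beta_0)(\beta_0)\Big).
\end{equation}

Choose a point $x_0$ at which the laminar condition fails. If $(\Na_{\beta_0}\beta_0)(\beta_0)\ne0$ there, take $\zeta_0=|\beta_0|\,dt$. Otherwise, take $\zeta_0$ tangent to $\Sg$, with $\zeta_0\perp\beta_0$, $|\zeta_0|=|\beta_0|$ and $(\Na_{\zeta_0}\beta_0)(\zeta_0)\ne0$. In both cases \eqref{pb} is nonzero. So \eqref{bracket} holds for one of the two signs, which we now fix and omit from the notation.

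With $\Phi$ as above,
$$e^{-i\Phi/\hbar}\,Q\,e^{i\Phi/\hbar}=p(x,d\Phi)+\hbar(\Na_V+E)+\hbar^2(\Na^*\Na+E_2).$$
Here $E$ is an endomorphism, and the complex vector field $V=-i\,\p_\zeta p(x,d\Phi)$ does not vanish at $x_0$. Therefore the transport equations
$$(\Na_V+E)a_0=0,\qquad(\Na_V+E)a_j=-(\Na^*\Na+E_2)a_{j-1}$$
can be solved in formal power series at $x_0$, with $a_0(x_0)\ne0$. By Borel's lemma, there are smooth sections $a_j$ solving them to infinite order at $x_0$.

Let $\eta$ be a cut-off function supported in a small ball about $x_0$ and equal to $1$ near $x_0$. For an integer $M$, set
$$\phi_\hbar=\eta\,e^{i\Phi/\hbar}\sum_{j=0}^M\hbar^ja_j .$$
Since $\operatorname{Im}\Phi$ is comparable to $|x-x_0|^2$, we have $\|\phi_\hbar\|\ge C^{-1}\hbar^{n/4}$ for small $\hbar$, and
$$\|Q\phi_\hbar\|\le C_M\hbar^{M+2}\|\phi_\hbar\| .$$
On the small ball, the Clifford bundle and its connection are determined by $\gamma$ up to finitely many choices. So the constants do not depend on the fill-in. Comparing with \eqref{Qlow} gives $h^2\le4C_M(2/\Lambda)^M$. For $M>2N$ and $\Lambda$ large, this contradicts $h\ge\Lambda^{-N}$.
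\end{proof}

\begin{proof}[Proof of Corollary \ref{nofill}]
For a maximal fill-in, Theorem \ref{weak} with $Y$ dual to $\beta_0$ bounds $\Lambda\int_\Sg|\beta_0|^2$ in terms of $\gamma$, $H$ and $\beta_0$. The second statement follows from Theorem \ref{spin}, since orientable $3$-manifolds are spin.
\end{proof}

\end{document}
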